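\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\def\w{\wedge}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Deformed $G_2$-instantons and stability on Joyce manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct deformed $G_2$-instantons with arbitrarily large curvature on compact manifolds with holonomy $G_2$, namely on Joyce's resolutions of $T^7/\Gamma$. For the classes that we consider, solutions whose curvature stays bounded in the orbifold limit exist if and only if an explicit inequality holds on each exceptional curve. These appear to be the first examples on compact manifolds with holonomy $G_2$ outside the large volume regime, and the first stability condition for the equation on such manifolds. We also exhibit a compact manifold with holonomy $\mathrm{Spin}(7)$ on which only finitely many line bundles admit a deformed $\mathrm{Spin}(7)$-instanton.
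\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A $3$-form $\vp$ on a $7$-manifold $M$ is called a $G_2$-structure if it is pointwise linearly equivalent to
\[\vp_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.\]
It induces a metric, an orientation and a $4$-form $\psi=*\vp$, and it is \textit{torsion free} when $\vp$ and $\psi$ are closed. If $M$ is compact and $\vp$ is torsion free, then the holonomy group equals $G_2$ precisely when $\pi_1(M)$ is finite \cite[\S 10.2]{JoyceBook}.

In their study of mirror symmetry for these manifolds, Lee and Leung \cite{LeeLeung} found the gauge theoretic equation which is mirror to the (co)associative condition.
\begin{Def}
A closed real $2$-form $F$ on $(M,\vp)$ is a \textit{deformed $G_2$-instanton} if
\begin{equation}
\tfrac16F^3=F\w\psi.\label{ddt}
\end{equation}
\end{Def}
When $[F]=2\pi c_1(L)$ such a form is the curvature of a unitary connection on the line bundle $L$, also known as a deformed Donaldson-Thomas connection. Both (\ref{ddt}) and the pointwise norm $|F|$ are invariant under $(\vp,F)\mapsto(s^3\vp,s^2F)$. Hence a solution in any rational class becomes a connection after rescaling, and it is convenient to allow all real classes. The size of $|F|$ measures how far we are from the linear $G_2$-instanton equation $F\w\psi=0$.

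Equation (\ref{ddt}) is the $G_2$ counterpart of the deformed Hermitian Yang-Mills equation, whose solvability on K\"ahler surfaces is decided by inequalities on curves \cite{JacobYau, CJY}. Kawai and Yamamoto, who developed the deformation theory of (\ref{ddt}) in \cite{KYdef}, suggested in \cite{KYvol} that existence on $G_2$ and $\mathrm{Spin}(7)$ manifolds might also be related to a stability condition.

The first non-trivial solutions were found by Lotay and Oliveira \cite{LotayOliveira} on nearly parallel manifolds. Fowdar \cite{Fowdar} gave examples on $\R^4\times S^3$ and proposed a search on compact $G_2$ manifolds. Kawai \cite{Kawai} then showed that on a compact manifold with holonomy $G_2$ every line bundle has a solution once $\vp$ is scaled up sufficiently. His solutions are perturbations of harmonic forms and $|F|$ tends to zero with the scaling, so no stability condition is visible in that regime. We are not aware of any other existence result on these manifolds.

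In this article we allow $|F|$ to be of any size. We work on the manifolds $(M,\tilde\vp_t)$ which Joyce obtained from $T^7/\Gamma$ by gluing in products $T^3\times X$, where $X$ is an ALE space of size $t$ with K\"ahler form $t^2\om_1$. Near $T^3\times X$ our cohomology classes have the form $c\,dx_{23}+t^2k$, with $c\in\R$ and $k\in H^2(X,\R)$. We prove that such a class contains solutions of (\ref{ddt}) with $\sup|F|$ bounded as $t\to0$ \textit{if and only if}
\begin{equation}
\int_E\om_1>c\int_Ek\qquad\text{for every exceptional curve }E,\label{introstab}
\end{equation}
see Theorems \ref{existence} and \ref{necessity}. On Joyce's first example $c$ always vanishes, and we obtain a solution on every line bundle however small the exceptional curves are compared with the Chern class (Corollary \ref{first}). On another of his examples both sides of the wall (\ref{introstab}) occur (Corollary \ref{second}).

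Our $G_2$ result has a limitation. When (\ref{introstab}) fails we show that the curvature of any solutions must become unbounded as $t\to0$, but we have not been able to exclude such solutions. For holonomy $\mathrm{Spin}(7)$ a short argument does give non-existence with no assumption on the curvature, see Section \ref{spin7}.

The local solutions come from the reduction to a Monge-Amp\`ere equation due to Jacob and Yau \cite{JacobYau}, and the overall scheme of gluing is modelled on Walpuski's construction of $G_2$-instantons \cite{Walpuski}. With full holonomy there is no K\"ahler potential and no maximum principle. Our substitute, in both directions of the proof, is a supply of closed $3$-forms adapted to the connection. For existence they are taming forms in the sense of Donaldson and Segal \cite{DonaldsonSegal}, and they bound the inverse of the linearised operator independently of $t$. For necessity they force an arbitrary bounded solution to be nearly K\"ahler on $T^3\times X$. This last step is a local and quantitative version of an argument used in \cite{KYvol} for exact products.

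\section{The $G_2$-structures and the stability condition}\label{setup}

Write $\R^7=\R^3\oplus\C^2$ and $e^i=dx_i$ for $i=1,2,3$, and let
\[\bar\om_1=dx_{45}+dx_{67},\quad\bar\om_2=dx_{46}-dx_{57},\quad\bar\om_3=-dx_{47}-dx_{56}.\]
A hyperk\"ahler $4$-manifold $(X,\om_1,\om_2,\om_3)$ gives the torsion free $G_2$-structure
\begin{equation}
\begin{split}
\vp_X&=e^{123}+e^1\w\om_1+e^2\w\om_2+e^3\w\om_3,\\
\psi_X&=\vol_X+e^{23}\w\om_1+e^{31}\w\om_2+e^{12}\w\om_3
\end{split}\label{product}
\end{equation}
on $\R^3\times X$, and the flat triple gives $\vp_0,\psi_0$. We shall often use that $b\w\psi=0$ implies $\vp\w b^2=-|b|^2\vol$ for a $2$-form $b$.

Let $\Gamma$ be a finite group of automorphisms of a flat torus $(T^7,\vp_0)$. We assume that the singular set of $T^7/\Gamma$ has a neighbourhood which is a disjoint union of \textit{tubes} $T_j\times B_\rho/G_j$. Here $T_j$ is a flat $3$-torus, $B_\rho\subset\C^2$ is a ball and $G_j\subset SU(2)$ is finite and non-trivial. On each tube we fix coordinates in which $\vp_0$ has the above form, and we denote by $r$ the radius in $\C^2$. Let $X_j$ be the minimal resolution of $\C^2/G_j$ and let $M$ be the resulting resolution of $T^7/\Gamma$. We assume that $\pi_1(M)$ is finite. In particular there are no non-zero constant $\Gamma$-invariant $1$-forms or $6$-forms. We drop the index $j$ when working on one tube.

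Let $\om_2,\om_3$ be the pullbacks of $\bar\om_2,\bar\om_3$ to $X$. We need the following result, see \cite{Kronheimer} and \cite[Theorem 3.3]{JoyceALE}.
\begin{itemize}
\item[(A)] Let $\bar\om$ be a constant $G$-invariant K\"ahler form on $\C^2$ with $\bar\om^2=\bar\om_2^2$. Every class in $H^2(X,\R)$ which is positive on all exceptional curves contains a K\"ahler form $\om$ such that $\om^2=\om_2^2$ and, outside a compact set, $\om=\bar\om+dd^cu$ with $\nabla^lu=O(r^{-2-l})$ for all $l$.
\end{itemize}
On each $X_j$ we fix such a form $\om_1$ asymptotic to $\bar\om_1$, in any K\"ahler class.

Dilations lift to $\R^3\times X$. If $\xi$ is a translation invariant $p$-form we write $\xi^t$ for $t^p$ times its pullback by the dilation with factor $1/t$. Constant forms are unchanged by this operation. Define a closed $G_2$-structure $\vp_t$ on $M$ to be $\vp_X^t$ for $r\le\rho/2$ and $\vp_0$ outside the tubes, cutting off the potential $u$ in between. Its metric has curvature $O(t^{-2})$ and injectivity radius bounded below by a multiple of $t$. Joyce proved that for small $t$ there is a torsion free $G_2$-structure $\tilde\vp_t$, with holonomy $G_2$, such that
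\begin{equation}
\|\tilde\vp_t-\vp_t\|_{L^2}\le Ct^4,\quad\|\tilde\vp_t-\vp_t\|_{C^0}\le Ct^{1/2},\quad\|\nabla(\tilde\vp_t-\vp_t)\|_{L^{14}}\le C,\label{joyce}
\end{equation}
see \cite[Theorem 11.6.1 and its proof]{JoyceBook} and also \cite[\S2]{Walpuski}. Here and below $C$ is independent of $t$. We write $\psi_t,\tilde\psi_t$ for the corresponding $4$-forms.

Next we describe the cohomology classes. Let $\alpha$ be a constant $\Gamma$-invariant $2$-form whose restriction to each $T_j$ is $c_je^{23}$ for some $c_j\in\R$, and let $k_j\in H^2(X_j,\R)$. There is a unique class $\mathfrak a_t\in H^2(M,\R)$ which equals $[\alpha]$ outside the tubes and has period $t^2\int_Ek_j$ on each exceptional curve $E\subset X_j$. Indeed a class vanishing outside the tubes comes from $\bigoplus H^2_c(X_j,\R)$, and this space is detected by the periods. The data $(\alpha,k_j)$ are fixed from now on.

\begin{Def}\label{stable}
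We call $(\alpha,k_j)$ \textit{stable} if $\int_E(\om_1-c_jk_j)>0$ for every $j$ and every exceptional curve $E\subset X_j$.
\end{Def}

\begin{Rem}
Every $2$-form on $T_j$ is a multiple of $e^{23}$ for a suitable choice of coordinates, so the assumption on $\alpha$ asks that the resolution be adapted to it. If $b_2(T^7/\Gamma)\le1$ then one resolution serves for all of $H^2(M,\R)$. When $\ker e^1$ is tangent to a closed torus $T^2\subset T_j$, the product $N=T^2\times E$ is coassociative for $\vp_t$ and stability reads $\mathrm{Vol}(N)>\frac12\int_N\mathfrak a_t^2$.
\end{Rem}

The invariant $6$-forms $\alpha\w\psi_0$ and $\alpha^3$ vanish, so $\alpha$ solves (\ref{ddt}). Since $\alpha$ lies in $\mathfrak g_2$ and has rank at most $4$, it is conjugate under $G_2$ to a multiple of $dx_{45}-dx_{67}$. Thus if $\alpha\ne0$ its kernel $P$ is a $\Gamma$-invariant associative plane and $\alpha$ is anti-self-dual on $P^\perp$. For $\mu>0$ we define the constant $\Gamma$-invariant $3$-form
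\begin{equation}
\phi_\mu=(\vp_0-\vol_P)+\mu\vol_P,\label{phimu}
\end{equation}
and if $\alpha=0$ we set $\phi_\mu=\vp_0$.

\section{The instanton equation on $\R^3\times X$}

\subsection{Local solutions}
Since $G$ fixes no vector in $\C^2$, on a tube we have $\alpha=c\,e^{23}+\bar\beta$ with $\bar\beta$ a constant $2$-form on $\C^2$. The equation $\alpha\w\psi_0=0$ shows that $\bar\beta$ has type $(1,1)$. Cutting off a quadratic potential for $\bar\beta$ near the origin and adding compactly supported Chern forms of the exceptional curves, we obtain
\begin{equation}
\text{a closed $(1,1)$-form $\beta_*$ on $X$ in the class $k$, equal to $\bar\beta$ for $r\ge1$.}\label{betastar}
\end{equation}
For any closed $(1,1)$-form $\beta$ on $X$, the form $F_X=c\,e^{23}+\beta$ solves (\ref{ddt}) if and only if
\begin{equation}
c\,\om_1^2+2\beta\w\om_1-c\,\beta^2=0.\label{surface}
\end{equation}
This is the deformed Hermitian Yang-Mills equation on $X$. Put $s=\sqrt{1+c^2}$. As in \cite{JacobYau}, for $c\ne0$ it is equivalent to $(\om_1-c\beta)^2=s^2\om_1^2$.

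\begin{Prop}\label{local}
Suppose that $(\alpha,k_j)$ is stable. Then (\ref{surface}) has a solution $\beta$ in the class $k$ such that $\beta=\bar\beta+dd^cu$ outside a compact set, with $\nabla^lu=O(r^{-7/4-l})$. Moreover
\begin{equation}
\Psi_X:=\psi_X-\tfrac12F_X^2=h\vol_X+f^{23}\w\om_1'+f^{31}\w\om_2+f^{12}\w\om_3,\label{Psi}
\end{equation}
where $\om_1'=s^{-1}(\om_1-c\beta)$ forms a hyperk\"ahler triple with $\om_2,\om_3$, the function $h$ is bounded between positive constants, and $(f^1,f^2,f^3)=(s^{-1/2}e^1,s^{1/2}e^2,s^{1/2}e^3)$.
\end{Prop}
\begin{proof}
Formula (\ref{Psi}) is immediate with $h\vol_X=\frac12(\om_1^2-\beta^2)$.

Suppose that $c=0$. Then $\bar\beta\w\bar\om_1=0$, so $\beta_*\w\om_1=O(r^{-4})$, with the corresponding decay of derivatives. By \cite[Theorem 4.5(a)]{JoyceALE} the Laplacian on $X$ maps functions of weight $\nu+2$ onto functions of weight $\nu$ for $-4<\nu<-2$. Taking $\nu=-15/4$ we find $u$ such that $\beta=\beta_*+dd^cu$ is primitive. Then $\beta$ is anti-self-dual and $h\ge1$.

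Suppose that $c\ne0$. The constant form $\bar\beta$ satisfies (\ref{surface}) on $\C^2$, and $\alpha\w\psi_0=0$ gives $\bar\beta\w\bar\om_1=-\frac c2\bar\om_1^2$. Hence $\bar\om_1'=s^{-1}(\bar\om_1-c\bar\beta)$ has square $\bar\om_1^2$ and positive trace, so it is a K\"ahler form. By stability and (A) there is a K\"ahler form $\om_1'$ asymptotic to $\bar\om_1'$, in the class $s^{-1}([\om_1]-ck)$, with $\om_1'^2=\om_1^2$. We take $\beta=(\om_1-s\om_1')/c$. If $m_1,m_2>0$ are the eigenvalues of $s\om_1'$ with respect to $\om_1$, then $m_1m_2=s^2$ and
\[c^2h=c^2-(1-m_1)(1-m_2)=m_1+m_2-2\ge2s-2>0.\]
In both cases $\beta$ is bounded, and hence so is $h$.
\end{proof}

Multiplying the three $2$-forms in (\ref{Psi}) by $h^{1/2}$ and the $f^i$ by $h^{-1/4}$ brings $\Psi_X$ pointwise to the form (\ref{product}). So $\Psi_X$ is the $4$-form of a $G_2$-structure, uniformly equivalent to $\vp_X$. That the linearisation of (\ref{ddt}) is governed by such an auxiliary $G_2$-structure was observed in \cite{KYdef}.

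\subsection{Taming forms}
Following \cite{DonaldsonSegal}, we say that a $3$-form $\phi$ \textit{tames} a $4$-form $\Psi$ if $\phi\w b^2<0$ for every non-zero $2$-form $b$ with $b\w\Psi=0$. Equivalently, for some constant $C$,
\begin{equation}
|b|^2\le-C*(\phi\w b^2)+C^2|b\w\Psi|^2\quad\text{for all }b\in\Lambda^2.\label{tame}
\end{equation}
The forms taming $\Psi$ make up a convex cone. The constant in (\ref{tame}) can be chosen uniformly on a neighbourhood of any compact set of taming pairs.

\begin{Lemma}\label{tamelemma}
If $\Psi$ has the form (\ref{Psi}) and $0<\mu h<4$, then $\Psi$ is tamed by
\[\phi=\mu f^{123}+f^1\w\om_1'+f^2\w\om_2+f^3\w\om_3.\]
\end{Lemma}
\begin{proof}
We write $\om_i'$ for the whole triple and use its metric, with the $f^i$ orthonormal. Decompose
\[b=(b_1f^{23}+b_2f^{31}+b_3f^{12})+b_M+b^++b^-,\]
where $b_M=\sum f^i\w\eta_i$ is the mixed part and $b^\pm$ are self-dual and anti-self-dual on $X$. The equation $b\w\Psi=0$ says that $\sum\eta_i\w\om_i'=0$ and $b^+=-\frac h2\sum b_i\om_i'$. The first condition means that $b_M$ is annihilated by the product $4$-form, and since $f^{123}\w b_M=0$ we get $-*(\phi\w b_M^2)=|b_M|^2$. The second gives $|b^+|^2=\frac12h^2\sum b_i^2$. Therefore
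\[-*(\phi\w b^2)=\mu|b^-|^2+|b_M|^2+\big(2h-\tfrac12\mu h^2\big)\textstyle\sum b_i^2.\qedhere\]
\end{proof}

Applying the lemma to the splitting $P\oplus P^\perp$, we see that $\phi_\mu$ tames $\bar\Psi=\psi_0-\frac12\alpha^2$ for small $\mu$. Fix such a $\mu$ until the end of Section \ref{gluing}. In general the forms which tame near the exceptional set and those which tame on the orbifold are far apart, but there is room to pass from one to the other.

\begin{Prop}\label{interpolate}
There is a closed translation invariant $3$-form $\phi$ on $\R^3\times X$, equal to $\phi_\mu$ for large $r$, such that $(\phi,\Psi_X)$ satisfies (\ref{tame}) with a single constant.
\end{Prop}
\begin{proof}
Since $h$ is bounded, Lemma \ref{tamelemma} gives a closed form $\phi_X$ taming $\Psi_X$. For large $r$ we have $\phi_X=\bar\phi_X+d\tau$, where $\bar\phi_X$ is constant and tames $\bar\Psi$, and $|\tau|+r|d\tau|=O(r^{-3})$.

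A $2$-form on $\C^2$ which is anti-self-dual for the triple $(\bar\om_1',\bar\om_2,\bar\om_3)$ is annihilated by $\bar\Psi$. Testing on it shows that the coefficient of $e^{123}$ in $\phi_\mu$ is positive. After multiplying $\phi_X$ by a positive constant we may assume that $\phi_\mu-\bar\phi_X$ has no $e^{123}$ term. By $G$-invariance this difference is then $\sum e^i\w\xi_i$ for constant $2$-forms $\xi_i$ on $\C^2$. So it equals $d\sigma$ with $\sigma$ invariant and $|\sigma|\le Cr$.

Choose $\chi(r)\in[0,1]$ equal to $0$ for $r\le R$ and to $1$ for $r\ge R^2$, with $|d\chi|\le C/(r\log R)$, and set $\phi=\phi_X+d(\chi(\sigma-\tau))$. For $r\ge R$ we have
\[\phi=(1-\chi)\bar\phi_X+\chi\phi_\mu+O(1/\log R),\qquad\Psi_X=\bar\Psi+O(R^{-15/4}).\]
The segment from $\bar\phi_X$ to $\phi_\mu$ is a compact set of forms taming $\bar\Psi$. Hence for large $R$ inequality (\ref{tame}) holds uniformly on $r\ge R$. On $r\le R$ it holds by compactness.
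\end{proof}

\section{Deformed $G_2$-instantons in the stable classes}\label{gluing}

In this section $(\alpha,k_j)$ is stable. Define a closed $2$-form $F_t\in\mathfrak a_t$ to be $F_X^t$ for $r\le\rho/2$ and $\alpha$ outside the tubes, cutting off the potential of Proposition \ref{local} in between. Set
\[\Psi_t=\tilde\psi_t-\tfrac12F_t^2,\qquad y_t=\tfrac16F_t^3-F_t\w\tilde\psi_t.\]
Both forms are closed. We use the metric of $\vp_t$ and the norm
\[\|\xi\|=t^{-7/2}\|\xi\|_{L^2}+\|\xi\|_{C^0}+t^{1/2}[\xi]_{1/2},\]
where the H\"older seminorm is taken over balls of radius $\delta_0t$, for a small fixed $\delta_0$. Since $|F_t|+t|\nabla F_t|\le C$, we have
\begin{equation}
\|F_t\w\xi\|\le C\|\xi\|,\qquad\|\xi\w\xi'\|\le C\|\xi\|\|\xi'\|.\label{algebra}
\end{equation}
By (\ref{joyce}) and Morrey's inequality $\|\tilde\psi_t-\psi_t\|\le Ct^{1/2}$. The form $\frac16F_t^3-F_t\w\psi_t$ is supported where $\rho/2\le r\le\rho$ and is $O(t^{15/4})$ in $C^1$. Hence
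\begin{equation}
\|y_t\|\le Ct^{1/4}.\label{error}
\end{equation}

\begin{Prop}\label{linear}
For small $t$ and every closed $6$-form $y$ of class $C^{0,1/2}$ there is a unique exact $2$-form $b$ of class $C^{0,1/2}$ with $b\w\Psi_t=y$. It satisfies $\|b\|\le C\|y\|$.
\end{Prop}
\begin{proof}
The form $\Psi_t$ is within $O(t^{1/2})$ of $\Psi_X^t$ on the tubes and of $\bar\Psi$ elsewhere. So it is the $4$-form of a $G_2$-structure, uniformly equivalent to $\vp_t$. The rescaled forms $\phi^t$ of Proposition \ref{interpolate} fit together with $\phi_\mu$ to give a closed $3$-form on $M$, and (\ref{tame}) holds for this form and $\Psi_t$ with a constant independent of $t$. If $b$ is exact then the first term on the right of (\ref{tame}) integrates to zero, and therefore
\begin{equation}
\|b\|_{L^2}\le C\|b\w\Psi_t\|_{L^2}.\label{L2}
\end{equation}
This proves uniqueness.

For existence, use the metric of $\Psi_t$ to define
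\[D(f,a)=\big(d^*a,\;df+*(da\w\Psi_t)\big),\qquad(f,a)\in\Om^0\oplus\Om^1.\]
This operator has the symbol of the Dirac operator, and it is self-adjoint because $\Psi_t$ is closed. If $D(f,a)=(0,*y)$ with $dy=0$, then applying $d^*$ to the second component gives $\Delta f=0$, so $f$ is constant and $da\w\Psi_t=y$. For $y=0$, inequality (\ref{L2}) and $b_1(M)=0$ show that $a=0$. Thus the kernel of $D$ consists of the constants $(f,0)$. It is orthogonal to $(0,*y)$, so the equation can be solved and we take $b=da$.

Finally, rescale a ball of radius comparable to $t$ to unit size. On it we can write $b=da'$ with $d^*a'=0$ and $\|a'\|_{L^2}\le C\|b\|_{L^2}$. The operator $a'\mapsto(d^*a',da'\w\Psi_t)$ has uniformly injective symbol and uniformly H\"older coefficients. Schauder estimates give
\[\|b\|_{C^0}+t^{1/2}[b]_{1/2}\le C\big(\|y\|+t^{-7/2}\|b\|_{L^2}\big),\]
and the claim follows from (\ref{L2}).
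\end{proof}

For an exact form $b$, the sum $F_t+b$ solves (\ref{ddt}) if and only if
\[b\w\Psi_t=y_t+\tfrac12F_t\w b^2+\tfrac16b^3.\]
The right hand side is closed, so Proposition \ref{linear} turns this into a fixed point problem in the Banach space of exact $2$-forms of class $C^{0,1/2}$. By (\ref{algebra}) and (\ref{error}) the map is a contraction of a ball of radius $Ct^{1/4}$ when $t$ is small. Let $b=da$ be the fixed point, with $d^*a=0$, and let $F=F_t+b$.

The linearisation of (\ref{ddt}) at $F$ is $a'\mapsto-da'\w(\tilde\psi_t-\frac12F^2)$. As $\tilde\psi_t-\frac12F^2$ is $C^0$-close to $\Psi_t$, the gauge fixed equation is overdetermined elliptic and $F$ is smooth. The proof of Proposition \ref{linear} also applies at $F$, so the linearisation is an isomorphism from exact $2$-forms to closed $6$-forms. In other words $F$ is rigid and unobstructed. We have proved:

\begin{Th}\label{existence}
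If $(\alpha,k_j)$ is stable, then for all sufficiently small $t$ the class $\mathfrak a_t$ contains a smooth, rigid and unobstructed deformed $G_2$-instanton $F$ on $(M,\tilde\vp_t)$. It satisfies $\sup|F-F_t|\le Ct^{1/4}$. In particular $\sup|F|$ is bounded as $t\to0$.
\end{Th}

\section{Necessity of the stability condition}

We now consider arbitrary bounded solutions. They are not assumed to be close to any model or to be invariant along $T_j$.

\subsection{Pointwise inequalities}
For a $2$-form $F$ on $\R^7$ let
\[v^2=\det(1+F^\sharp)=1+|F|^2+|\tfrac12F^2|^2+|\tfrac16F^3|^2,\qquad v\ge1.\]
The mirror associator equality \cite[Theorem 5.1]{KYvol} states that
\begin{equation}
\big(1-\tfrac12*(\vp\w F^2)\big)^2+\big|F\w\psi-\tfrac16F^3\big|^2+\tfrac14|\vp\w*F^2|^2=v^2.\label{KY}
\end{equation}
Moreover the third term vanishes whenever the second does, cf.\ \cite{KYdef} and \cite[\S5]{KYvol}. So a solution of (\ref{ddt}) on a connected manifold satisfies $1-\frac12*(\vp\w F^2)=\pm v$ with a constant sign. On a compact manifold with holonomy $G_2$ harmonic $2$-forms are annihilated by $\psi$, so $\int\vp\w F^2\le0$ and the sign is positive.

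Let $\mathcal D_K$ denote the compact set of $2$-forms on $\R^7$ which satisfy (\ref{ddt}) for $\vp_0$, have positive sign, and have $|F|\le K$.

\begin{Lemma}\label{bulk}
Given $K$ there is $\mu>0$ such that for all $F\in\mathcal D_K$
\[-*\big(\phi_\mu\w(F-\alpha)^2\big)\ge\mu|F-\alpha|^2.\]
\end{Lemma}
\begin{proof}
Take $\mu=1/(2\max_{\mathcal D_K}v)$. If $\alpha=0$ then the left hand side is $2(v-1)\ge|F|^2/v$.

Otherwise let $F^\pm$ be the self-dual and anti-self-dual parts of $F|_{P^\perp}$, and put
\[p=\tfrac12*(\vol_P\w F^2)=\tfrac12(|F^+|^2-|F^-|^2).\]
Then
\[v^2\ge1+|F|^2+p^2\ge(1-p)^2+|F-F^-|^2.\]
The form $\vp'=\vp_0-\vol_P$ satisfies $\vp'\w\alpha=0$, and so
\[-*\big(\vp'\w(F-\alpha)^2\big)=2\big(v-(1-p)\big)\ge|F-F^-|^2/v\ge2\mu|F-F^-|^2.\]
Add to this $-\mu*(\vol_P\w(F-\alpha)^2)=\mu|F^--\alpha|^2-\mu|F^+|^2$ and use $|F^+|\le|F-F^-|$.
\end{proof}

Now view $\R^7$ as $\R\oplus\C^3$, with K\"ahler form $\varpi=e^{23}+\bar\om_1$ and holomorphic volume form $\Om=(e^2+ie^3)\w(\bar\om_2-i\bar\om_3)$. Then
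\[\vp_0=e^1\w\varpi+\mathrm{Re}\,\Om,\qquad\psi_0=\tfrac12\varpi^2-e^1\w\mathrm{Im}\,\Om.\]
The failure of a solution to be of type $(1,1)$ is measured by $m(F)=-*(\mathrm{Re}\,\Om\w F^2)$.

\begin{Lemma}\label{kahler}
We have $m\ge0$ on $\mathcal D_K$. There are $\eta,\Lambda>0$ such that for all $F\in\mathcal D_K$ and all semipositive $(1,1)$-forms $\Theta$ on $\C^2$
\[*\big((\psi_0-\tfrac12F^2)\w e^1\w\Theta\big)\ge(\eta-\Lambda m(F))\tr\Theta.\]
\end{Lemma}
\begin{proof}
The $3$-form $e^1\w\varpi-\mathrm{Re}\,\Om$ is a $G_2$-structure with the same metric and orientation as $\vp_0$. Applying (\ref{KY}) to it gives
\[(v-m)^2+4|F\w e^1\w\mathrm{Im}\,\Om|^2\le v^2.\]
Hence $m\ge0$, and if $m=0$ then $F|_{\C^3}$ has type $(1,1)$. In that case denote its eigenvalues by $\tan\theta_i$ with $|\theta_i|<\pi/2$.

Restricting (\ref{ddt}) to $\C^3$ shows that $\prod(1+i\tan\theta_i)$ is real. Its real part is $1-\frac12*(e^1\w\varpi\w F^2)=v>0$, so $\theta_1+\theta_2+\theta_3=0$. For distinct $i,j,l$ we get
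\[1-\tan\theta_i\tan\theta_j=\frac{\cos\theta_l}{\cos\theta_i\cos\theta_j}>0,\]
that is, $\varpi^2-F^2$ restricts to a strictly positive $(2,2)$-form on $\C^3$.

Therefore the minimum of the left hand side over $\tr\Theta=1$ is a continuous function of $F$ which is positive where $m=0$. The lemma follows from the compactness of $\mathcal D_K$.
\end{proof}

\subsection{The obstruction}
\begin{Th}\label{necessity}
Suppose that for some sequence $t\to0$ the class $\mathfrak a_t$ contains deformed $G_2$-instantons $F$ on $(M,\tilde\vp_t)$ with $\sup|F|\le K$. Then $(\alpha,k_j)$ is stable.
\end{Th}
\begin{proof}
Constants may depend on $K$. Since the $GL(7,\R)$-orbit of $\vp_0$ is open, we have the following fact. If at some point $\tilde\vp_t$ is within a small distance $\delta$ of another $G_2$-structure, then $F$ is within $C\delta$ of the set $\mathcal D_{2K}$ defined by that structure. We apply the lemmas above to $\mathcal D_{2K}$.

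Let $F_*\in\mathfrak a_t$ be equal to $c\,e^{23}+\beta_*^t$ on each tube, with $\beta_*$ as in (\ref{betastar}), and to $\alpha$ elsewhere. Then $b=F-F_*$ is exact and bounded. Let $U\subset M$ be the union of the sets $\{r\le t\}$. It has volume $O(t^4)$, and $F_*=\alpha$ outside $U$.

\medskip
\noindent\textit{Step 1: $\int_M|b|^2\le Ct^4$.} Take $\mu$ from Lemma \ref{bulk}. On each tube $\phi_\mu$ is a multiple of $e^{123}$ plus $d\sigma$, with $|\sigma|\le Cr$. Cutting off $\sigma$ in $t/2\le r\le t$ gives a bounded closed $3$-form $\phi$ on $M$ which equals $\phi_\mu$ outside $U$.

On $M\setminus U$ the flat metric is uniformly equivalent to that of $\vp_t$. Put $\delta=|\tilde\vp_t-\vp_0|$ there. Since $|\vp_t-\vp_0|\le C(t/r)^4$ on the tubes, (\ref{joyce}) gives $\int_{M\setminus U}\delta^2\le Ct^4$. By Lemma \ref{bulk} and the Cauchy-Schwarz inequality,
\[-*(\phi\w b^2)\ge\tfrac\mu4|b|^2-C\delta^2\quad\text{on }M\setminus U.\]
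Where $\delta$ is not small this holds trivially, as all terms are bounded. The claim now follows from $\int_M\phi\w b^2=0$, because $U$ contributes $O(t^4)$.

\medskip
\noindent\textit{Step 2: $\int_U|m(F)|=o(t^4)$.} Fix a tube and define $m(F)$ using the product structure $\vp_X^t$, for which $\mathrm{Re}\,\Om=e^2\w\om_2+e^3\w\om_3$. If $Z$ is the vector field generating the dilations of $X$, then $\mathrm{Re}\,\Om=d\sigma'$ with $\sigma'=\frac12\iota_Z\mathrm{Re}\,\Om$, and $|\sigma'|\le Cr$ for $r\ge t$. As $\beta_*$ has type $(1,1)$ we have $\mathrm{Re}\,\Om\w F_*=0$, and so $m(F)=-*(\mathrm{Re}\,\Om\w b^2)$.

Fix a large $R$. Choose $\chi(r)\in[0,1]$ equal to $1$ for $r\le t$ and to $0$ for $r\ge Rt$, with $|d\chi|\le C/(r\log R)$. Stokes' theorem and Step 1 give
\[\int\chi\,m(F)\vol=\int d\chi\w\sigma'\w b^2\le\frac{Ct^4}{\log R}.\]
By Lemma \ref{kahler} and (\ref{joyce}) we have $m(F)\ge-Ct^{1/2}$ on the support of $\chi$, which has volume $O(R^4t^4)$. Hence
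\[t^{-4}\int_{r\le t}|m(F)|\le\frac C{\log R}+CR^4t^{1/2}.\]
Let $t\to0$ and then $R\to\infty$.

\medskip
\noindent\textit{Step 3.} Let $E\subset X$ be an exceptional curve and $\zeta$ a section of $\mathcal O(E)$ defining it. Choose a Hermitian metric with $|\zeta|=1$ for $r\ge1$, and let $\Theta_0$ be its Chern form. For $\epsilon>0$ the closed form
\[\Theta_\epsilon=\Theta_0+\frac i{2\pi}\partial\bar\partial\log(|\zeta|^2+\epsilon^2)\]
is supported in $r\le1$ and is Poincar\'e dual to $E$. It splits as $\Theta_\epsilon'+\Theta_\epsilon''$, where
\[\Theta'_\epsilon=\frac{\epsilon^2}{|\zeta|^2+\epsilon^2}\Theta_0,\qquad\Theta''_\epsilon=\frac{\epsilon^2|\zeta|^2}{2\pi(|\zeta|^2+\epsilon^2)^2}\,i\,\partial\log|\zeta|^2\w\bar\partial\log|\zeta|^2.\]
Both forms are smooth, $\Theta_\epsilon''$ is semipositive, and $\Theta_\epsilon'\to0$ in $L^1$ as $\epsilon\to0$.

Since $F^2-F_*^2$ is exact, we may replace $F$ by $F_*$ to compute
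\[\int_{T\times X}(\psi_X^t-\tfrac12F^2)\w e^1\w\Theta_\epsilon^t=t^4\,\mathrm{Vol}(T)\int_E(\om_1-ck).\]
We bound the left hand side from below, using Lemma \ref{kahler} for $\Theta''_\epsilon$ and the bound on $F$ for $\Theta_\epsilon'$. For fixed $\epsilon$ the term involving $m(F)$ is $o(t^4)$ by Step 2, and the difference between $\tilde\vp_t$ and $\vp_X^t$ contributes $O(t^{9/2})$. Dividing by $t^4\mathrm{Vol}(T)$ and letting $t\to0$ we obtain
\[\int_E(\om_1-ck)\ge\eta\int_X\Theta''_\epsilon\w\om_1-C\|\Theta'_\epsilon\|_{L^1}.\]
As $\epsilon\to0$ the right hand side tends to $\eta\int_E\om_1>0$.
\end{proof}

\section{Examples}

\subsection{Joyce's first example}
In \cite[Part I]{Joyce96} Joyce takes $\Gamma=\Z_2^3$. There are twelve tubes, each $X_j$ is an Eguchi-Hanson space, $M$ is simply connected and $b_2(T^7/\Gamma)=0$. So $\alpha=0$, all data are stable, and $H^2(M,\R)=\bigoplus H^2(X_j,\R)$. In the rescaled structure $t^{-3}\tilde\vp_t$ the torus becomes large, while the areas of the exceptional curves $E_j$ tend to the numbers $A_j=\int_{E_j}\om_1$, which we are free to choose. Applying Theorem \ref{existence} with $(k_j)=2\pi c_1(L)$ gives:

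\begin{Cor}\label{first}
Let $L$ be any line bundle on this manifold and let $A_1,\dots,A_{12}$ be any positive numbers. For all small $t$, $L$ admits a connection solving (\ref{ddt}) for the holonomy $G_2$ structure $t^{-3}\tilde\vp_t$.
\end{Cor}

By integrating over $E_j$ we see that these connections satisfy
\[\liminf_{t\to0}\,\sup|F|\ge\frac{2\pi}{A_j}\Big|\int_{E_j}c_1(L)\Big|,\]
which can be made as large as we like.

\subsection{An example with a wall}
We use one of the dihedral orbifolds of \cite[Part II]{Joyce96}. Let $T^7=\R/\Z\times(\C/\Z[i])^3$, with $\vp_0=dx\w\varpi+\mathrm{Re}(dz_1\w dz_2\w dz_3)$. Let $\Gamma$ be the dihedral group of order $8$ generated by
\[\gamma(x,z)=(x+\tfrac14,iz_1,iz_2,-z_3),\qquad\kappa(x,z)=(-x,\bar z_1,\bar z_2,\bar z_3).\]
The non-trivial powers of $\gamma$ act freely. The fixed set of $\gamma^n\kappa$ lies in $x\in\frac n8+\frac12\Z$, so the four reflections have disjoint fixed sets. The quotient has eight singular tori at $x=0$ and two at $x=\frac18$, all with $G_j=\{\pm1\}$.

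The group $\pi_1(M)$ is the quotient of the crystallographic group by the subgroup generated by elements with fixed points. This subgroup contains the translation by $\lambda-g\lambda$ for every lattice vector $\lambda$ and reflection $g\in\Gamma$. The reflections have no common fixed vector, so these translations span a lattice of finite index and $\pi_1(M)$ is finite.

The constant invariant $2$-forms are
\[\alpha=c\,\mathrm{Re}(dz_1\w d\bar z_2),\qquad c\in\R,\]
so $b_2(M)=11$. Each singular torus has flat coordinates $u_1,u_2,u_3$ with $dz_1=e^{i\theta}du_1$ and $dz_2=e^{i\theta}du_2$, for the same angle $\theta$. Thus $\alpha$ restricts to $c\,du_1\w du_2$. We choose the resolution with $e^2=du_1$ and $e^3=du_2$ on every tube. Then $c_j=c$, and the classes $\mathfrak a_t$ exhaust $H^2(M,\R)$. Write $A_j=\int_{E_j}\om_1$ and identify $k_j$ with its period on $E_j$. Theorems \ref{existence} and \ref{necessity} give:

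\begin{Cor}\label{second}
On this compact manifold with holonomy $G_2$ the following hold for all $(c,k_1,\dots,k_{10})\in\R^{11}$.
\begin{itemize}
\item[(i)] If $ck_j<A_j$ for every $j$, then $\mathfrak a_t$ contains a deformed $G_2$-instanton for all small $t$, with $\sup|F|$ bounded as $t\to0$.
\item[(ii)] If $ck_j\ge A_j$ for some $j$, then for every $K$ there is $t_K>0$ such that for $t<t_K$ the class $\mathfrak a_t$ contains no deformed $G_2$-instanton with $\sup|F|\le K$.
\end{itemize}
\end{Cor}

If $c$, $k_j$ and $t^2$ are rational then so is $\mathfrak a_t$. Hence both cases occur for line bundles, after rescaling the metric.

\begin{Rem}
The approach to the wall can be seen in the local solution. At some point of $E_j$ the eigenvalues in the proof of Proposition \ref{local} satisfy $m_1\le1-ck_j/A_j$ and $m_2=s^2/m_1$. So as $ck_j\to A_j$ with $c$ fixed, the trace $(2-m_1-m_2)/c$ of $\beta$ is unbounded. Near the wall our solutions therefore have $|F\w\psi|$ large and are far from being $G_2$-instantons.
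\end{Rem}

\section{A remark on deformed $\mathrm{Spin}(7)$-instantons}\label{spin7}

On an $8$-manifold $W$ with a $\mathrm{Spin}(7)$-structure $\Phi$, the analogue of (\ref{ddt}) is
\begin{equation}
\pi^2_7\big(F-\tfrac16*F^3\big)=0,\qquad\pi^4_7(F^2)=0,\label{ddt8}
\end{equation}
see \cite{LeeLeung, KYvol}, and \cite{FowdarSpin7} for examples. Here the presence of the characteristic number $\int F^4$ makes the obstruction much easier to detect.

\begin{Th}\label{spin7theorem}
Let $(W,\Phi)$ be compact with holonomy $\mathrm{Spin}(7)$. If a class $\mathfrak a\in H^2(W,\R)$ contains a solution of (\ref{ddt8}), then
\[\int_W\mathfrak a^4\ge6\int_W\mathfrak a^2\cup[\Phi]=-6\|\mathfrak a\|^2,\]
where $\|\mathfrak a\|$ is the $L^2$ norm of the harmonic representative. In particular, if $\int_Wc_1(L)^4<0$ then $L^n$ admits no solution for $|n|$ large.
\end{Th}
\begin{proof}
Put $q=\frac12*(\Phi\w F^2)$ and $p=\frac1{24}*F^4$. Let $\pm i\lambda_1,\dots,\pm i\lambda_4$ be the eigenvalues of $F^\sharp$ and let $v^2=\prod(1+\lambda_l^2)$. By the mirror Cayley equality \cite[\S1.2]{KYvol}, a solution of (\ref{ddt8}) satisfies $1-q+p=\pm v$, and the sign is constant on $W$. Also
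\[v\ge(1+|\lambda_1\lambda_2|)(1+|\lambda_3\lambda_4|)\ge1+|p|.\]
With full holonomy every harmonic $2$-form lies in $\Lambda^2_{21}$ \cite[\S10.6]{JoyceBook}, so $\int q=-\frac12\|\mathfrak a\|^2\le0$. The negative sign would give $q=1+p+v\ge2$ everywhere, which is impossible. Hence $-q=v-1-p\ge-2p$, and we integrate.
\end{proof}

In \cite[\S7]{Joyce99} Joyce constructs a simply connected manifold $W$ with holonomy $\mathrm{Spin}(7)$ and $b_2(W)=1$. It comes from a degree $12$ hypersurface in $\C\mathbb P^5_{1,1,1,1,4,4}$ and an antiholomorphic involution exchanging two of its three $\C^4/\Z_4$ singularities. These two points are blown up, so $W$ contains a copy of $\C\mathbb P^3$ with normal bundle $\mathcal O(-4)$, and the orientation near it is the complex one. The Poincar\'e dual of this submanifold has fourth power $(-4)^3=-64$. Thus every non-zero class in $H^2(W,\Z)\cong\Z$ has negative fourth power, and we conclude:

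\begin{Cor}
For each of Joyce's holonomy $\mathrm{Spin}(7)$ structures on $W$, only finitely many line bundles admit a connection solving (\ref{ddt8}). If the metric is scaled down sufficiently, then only the trivial bundle does.
\end{Cor}

It would be interesting to know whether the curvature bound in Corollary \ref{second}(ii) can be dropped, so that a similar statement holds for holonomy $G_2$.

\begin{thebibliography}{99}
\bibitem{CJY} T. C. Collins, A. Jacob and S.-T. Yau, \textit{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. 8 (2020).
\bibitem{DonaldsonSegal} S. Donaldson and E. Segal, \textit{Gauge theory in higher dimensions, II}, Surveys in Differential Geometry XVI, International Press, 2011.
\bibitem{Fowdar} U. Fowdar, \textit{Deformed $G_2$-instantons on $\R^4\times S^3$}, arXiv:2208.10380.
\bibitem{FowdarSpin7} U. Fowdar, \textit{Examples of deformed $\mathrm{Spin}(7)$-instantons/Donaldson-Thomas connections}, arXiv:2311.11794.
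\bibitem{JacobYau} A. Jacob and S.-T. Yau, \textit{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. 369 (2017).
\bibitem{Joyce96} D. Joyce, \textit{Compact Riemannian $7$-manifolds with holonomy $G_2$, I and II}, J. Differential Geom. 43 (1996).
\bibitem{Joyce99} D. Joyce, \textit{A new construction of compact $8$-manifolds with holonomy $\mathrm{Spin}(7)$}, J. Differential Geom. 53 (1999).
\bibitem{JoyceBook} D. Joyce, \textit{Compact manifolds with special holonomy}, Oxford University Press, 2000.
\bibitem{JoyceALE} D. Joyce, \textit{Asymptotically locally Euclidean metrics with holonomy $SU(m)$}, Ann. Global Anal. Geom. 19 (2001), arXiv:math/9905041.
\bibitem{Kawai} K. Kawai, \textit{Some observations on deformed Donaldson-Thomas connections}, arXiv:2309.11794.
\bibitem{KYdef} K. Kawai and H. Yamamoto, \textit{Deformation theory of deformed Hermitian Yang-Mills connections and deformed Donaldson-Thomas connections}, arXiv:2004.00532.
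\bibitem{KYvol} K. Kawai and H. Yamamoto, \textit{Mirror of volume functionals on manifolds with special holonomy}, arXiv:2103.13863.
\bibitem{Kronheimer} P. B. Kronheimer, \textit{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989).
\bibitem{LeeLeung} J.-H. Lee and N. C. Leung, \textit{Geometric structures on $G_2$ and $\mathrm{Spin}(7)$-manifolds}, Adv. Theor. Math. Phys. 13 (2009).
\bibitem{LotayOliveira} J. D. Lotay and G. Oliveira, \textit{Examples of deformed $G_2$-instantons/Donaldson-Thomas connections}, arXiv:2007.11304.
\bibitem{Walpuski} T. Walpuski, \textit{$G_2$-instantons on generalised Kummer constructions}, Geom. Topol. 17 (2013).
\end{thebibliography}

\end{document}
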